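\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{The Jackson--Mauldin extension theorem fails in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steinhaus set in $\R^d$ meets every isometric copy of $\Z^d$ in exactly one point. Jackson and Mauldin constructed one in the plane. The arithmetic core of their proof is an extension theorem: a partial solution with denominator $m$ can be enlarged to one with denominator any multiple of $m$. Goldstein and Mauldin gave heuristic evidence that this procedure fails in three dimensions. We prove that it fails, at every odd prime $p$. Our results are as follows.
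\begin{enumerate}
\item For some $k\le 13$, there is a $p^k$-partial Steinhaus set in $\R^3$ that lies in no $p^{k+1}$-partial Steinhaus set.
\item For $m=p^k$, there are at most $\exp(1000m^2\log^2m)$ different $m$-partial Steinhaus sets modulo $m\Z^3$, although each has $m^3$ points.
\item For each nonzero $a\in\Z[1/p]^3$ and all large $k$, every $p^k$-partial Steinhaus set satisfies $|S\cap(S+a)|\le(1-c)|S|$, where $c>0$ depends only on $p$. This is a form of the Kolountzakis--Wolff theorem that needs no measurability.
\end{enumerate}
We do not decide whether a Steinhaus set exists in $\R^3$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
A set $S\subset\R^d$ is a \emph{Steinhaus set} if
\[|S\cap(g\Z^d+z)|=1\quad\text{for all }g\in O(d)\text{ and }z\in\R^d.\]
In the 1950s Steinhaus asked whether the plane contains such a set. Jackson and Mauldin \cite{JM} proved that it does. For $d\ge4$, a short argument with the four squares theorem shows that there is none \cite{GM}.

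The remaining dimension is $d=3$. Here Kolountzakis and Wolff \cite{KW} proved that no Steinhaus set is Lebesgue measurable, and Kolountzakis and Papadimitrakis \cite{KP} found a shorter proof. These results do not apply to sets built by transfinite induction, as the planar example is.

\subsection{Finite formulation and main questions}
Write $Q(x)=x\cdot x$. Following Goldstein and Mauldin \cite{GM}, a set $S\subset m^{-1}\Z^3$ is an \emph{$m$-partial Steinhaus set}, or briefly \emph{$m$-partial}, if it contains exactly one point from each coset of $\Z^3$ in $m^{-1}\Z^3$ and
\begin{equation}\label{eq:def}
Q(s-s')\notin\Z\quad\text{for all distinct }s,s'\in S.
\end{equation}
An integer that is a sum of three rational squares is a sum of three integer squares \cite[Lemma 2.1]{GM}. Hence a Steinhaus set meets $m^{-1}\Z^3$ in an $m$-partial set.

With the analogous definition in the plane, Jackson and Mauldin proved that every $m$-partial set extends to an $m'$-partial set whenever $m\mid m'$. This is what allows them to fix finitely many points at a time. Goldstein and Mauldin investigated the same step in three dimensions.

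\begin{question}\label{q:ext}
If $m\mid m'$, is every $m$-partial Steinhaus set in $\R^3$ contained in an $m'$-partial Steinhaus set?
\end{question}

They found a $3$-partial set by computer and gave a probabilistic heuristic for a negative answer. The heuristic also led them to the stronger conjecture that no $p$-partial set exists for large primes $p$. To our knowledge, Question \ref{q:ext} has remained open.

A measurable set of finite measure is almost invariant under small translations. It is therefore natural to ask for a counterpart of the Kolountzakis--Wolff theorem for arbitrary sets.

\begin{question}\label{q:shift}
Can a partial Steinhaus set with a large denominator be almost invariant under a fixed nonzero translation?
\end{question}

\noindent\textbf{Notation.} The letter $p$ denotes an odd prime, and logarithms are natural. Two $m$-partial sets are \emph{equivalent} if they have the same image in $m^{-1}\Z^3/m\Z^3$. Condition \eqref{eq:def} depends only on this image. We write $\mathcal N(m)$ for the number of equivalence classes. In the language of \cite{GM}, this is the number of $m$-partial Steinhaus functions.

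\subsection{Main results}
Our first theorem answers Question \ref{q:ext} in the negative.

\begin{theorem}\label{thm:main}
For every odd prime $p$, there exist $0\le k\le13$ and a $p^k$-partial Steinhaus set that is contained in no $p^{k+1}$-partial Steinhaus set. If $p>10^5$, one can take $k\le3$.
\end{theorem}

Extension from $2^k$ to $2^{k+1}$ is always possible, so $2$ is the only prime along which the planar theorem survives. Theorem \ref{thm:main} comes from the following estimate, to be compared with the trivial bound $\exp(3m^3\log m)$.

\begin{theorem}\label{thm:count}
If $m=p^k$ with $p$ odd and $k\ge1$, then
\[\mathcal N(m)\le\exp(1000\,m^2\log^2m).\]
\end{theorem}

The next theorem answers Question \ref{q:shift} for odd prime powers.

\begin{theorem}\label{thm:shift}
For every odd prime $p$ there is $c_p>0$ with the following property. For each nonzero $a\in\Z[1/p]^3$ there is $k_0$ such that, for $k\ge k_0$, every $p^k$-partial Steinhaus set satisfies
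\[|S\cap(S+a)|\le(1-c_p)|S|.\]
\end{theorem}

The point is that $c_p$ does not depend on $a$. None of these theorems assumes that partial sets with large denominators exist. They do not settle the conjecture of Goldstein and Mauldin, or the Steinhaus problem in $\R^3$ itself.

\subsection{Ideas of the proofs and connections to earlier work}
A $p^k$-partial set is a common transversal for many self-dual lattices in $\Q_p^3$. Under Kneser's neighbour relation \cite{Kn}, these lattices form a ball in a tree. We study incidences between points and cosets of the lattices by following the $p$-adic size of a vector along the tree.

We first show that a point outside $S$, taken modulo $m\Z^3$, is at integer squared distance from at least $m/27$ points of $S$. A random sample of $O(m^2\log m)$ points therefore determines $S$. Encoding an independent set by a small subset is an idea of Kleitman and Winston \cite{KlW}. In our setting it shows that there are too few solutions with denominator $pm$ to accommodate all those with denominator $m$.

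For Theorem \ref{thm:shift}, we consider the set $X$ on which two partial sets disagree. Each disagreement forces others, and this produces many pairs in $X$ whose squared distance has odd valuation. Plancherel's theorem, averaged over the tree, shows that only a dense set can have so many such pairs.

\noindent\textbf{Organization of the paper.} Section 2 describes the tree. Section 3 proves the incidence bound. Section 4 treats Question \ref{q:ext} and proves Theorems \ref{thm:main} and \ref{thm:count}. Section 5 treats Question \ref{q:shift} and proves Theorem \ref{thm:shift}.

\section{Preliminaries: key lemmas}
\subsection{The tree of self-dual lattices}
For a $\Z_p$-lattice $L\subset\Q_p^3$, put $L^*=\{x:x\cdot L\subset\Z_p\}$. Two self-dual lattices are \emph{neighbours} if their intersection has index $p$ in each. We use the following standard facts; see \cite{Kn} and \cite[Chapter II]{Se}.

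If $L=L^*$, then $L/pL$ is a nondegenerate ternary quadratic space over $\mathbb F_p$. It has $p+1$ null lines, no two of which are orthogonal, and these correspond bijectively to the neighbours of $L$. For a null line $\lambda$, there is a basis $b_1,b_2,b_3$ of $L$ such that $b_1$ spans $\lambda$ modulo $p$ and
\[Q(\alpha_1b_1+\alpha_2b_2+\alpha_3b_3)=2\alpha_1\alpha_3+\eta\alpha_2^2,\qquad\eta\in\Z_p^\times.\]
The corresponding neighbour is
\begin{equation}\label{eq:nb}
p^{-1}\Z_pb_1+\Z_pb_2+p\Z_pb_3.
\end{equation}
The neighbour graph is a $(p+1)$-regular tree, the Bruhat--Tits tree of $SO_3(\Q_p)\cong PGL_2(\Q_p)$.

We write $L_v$ for the lattice at a vertex $v$, and root the tree at the vertex $o$ with $L_o=\Z_p^3$. The \emph{depth} of a vertex is its distance from $o$. Let $\Sigma_n$ be the set of vertices of depth $n$, so that $|\Sigma_n|=(p+1)p^{n-1}$ for $n\ge1$. All paths are without backtracking. We normalize Haar measure so that self-dual lattices have volume $1$.

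\begin{lemma}\label{lem:tile}
Let $S$ be $p^k$-partial. For every $v$, distinct points of $S$ are incongruent modulo $L_v$. If $v$ has depth at most $k$, then $p^kL_o\subset L_v\subset p^{-k}L_o$, and $S$ meets each coset of $L_v$ in $p^{-k}L_o$ exactly once.
\end{lemma}
\begin{proof}
We have $Q(L_v)\subset\Z_p$ and $\Z_p\cap\Z[1/p]=\Z$, so \eqref{eq:def} gives the first claim. The inclusions follow from \eqref{eq:nb}. Finally, the number of cosets is $p^{3k}=|S|$.
\end{proof}

\subsection{Levels of a vector}
The \emph{level} of $x\in\Q_p^3$ at $v$ is
\[\ell_v(x)=\max\{j:x\in p^jL_v\},\qquad \ell_v(0)=\infty.\]
For $x\ne0$, a step from $v$ to a neighbour $w$ changes the level by $1$, $0$ or $-1$. We call the step \emph{up}, \emph{flat} or \emph{down} accordingly.

\begin{lemma}\label{lem:types}
Let $x\ne0$, put $x_0=p^{-\ell_v(x)}x$, and let $\bar x$ be the image of $x_0$ in $L_v/pL_v$. Then $x$ has one of four types at $v$.
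\begin{itemize}
\item[\textup{I.}] $p^2\mid Q(x_0)$. One step from $v$ is up and the others are down.
\item[\textup{II.}] $Q(x_0)$ has valuation $1$. One step is flat and the others are down.
\item[\textup{III.}] $Q(x_0)$ is a unit, two steps are flat, and the others are down.
\item[\textup{IV.}] $Q(x_0)$ is a unit and all steps are down.
\end{itemize}
In types \textup{I} and \textup{II}, the exceptional step corresponds to the null line spanned by $\bar x$.
\end{lemma}
\begin{proof}
Write $x_0=\sum\alpha_ib_i$ in the basis attached to $\lambda$. Its coordinates in the lattice \eqref{eq:nb} are $(p\alpha_1,\alpha_2,\alpha_3/p)$. Thus the step is down if $\bar x\notin\lambda^\perp$, and flat if $\bar x\in\lambda^\perp\setminus\lambda$. If $\bar x\in\lambda$, then $\alpha_1$ is a unit and $Q(x_0)\equiv2\alpha_1\alpha_3\pmod{p^2}$. In this case the step is up if $p^2\mid Q(x_0)$, and flat otherwise.

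A null vector $\bar x$ is orthogonal to only one null line, its own. If $\bar x$ is not null, then $\bar x^\perp$ is a nondegenerate plane and contains two null lines or none.
\end{proof}

After a down step, the reverse step is up, so every further step is down. After a flat step, no step is up and at most one continuation is flat. This has three consequences.
\begin{enumerate}
\item[(a)] Every path consists of up steps, then flat steps, then down steps.
\item[(b)] The set $\{v:x\in L_v\}$ is connected.
\item[(c)] At most two paths of a given length from a given vertex have no down step. If there are two, both contain a flat step.
\end{enumerate}

\begin{lemma}\label{lem:paths}
Let $x\ne0$. The number of vertices $v$ at distance $i$ from $u$ with $\ell_v(x)\ge\ell_u(x)$ is at most
\[P_i=\begin{cases}p^{i/2}&\text{if $i$ is even},\\2p^{(i-1)/2}&\text{if $i$ is odd}.\end{cases}\]
Moreover, $\sum_{i\ge0}P_ip^{-i}=(p+2)/(p-1)$.
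\end{lemma}
\begin{proof}
We may assume $i\ge1$. The path from $u$ to $v$ has no more down steps than up steps. By (a), none of its first $\lceil i/2\rceil$ steps is down. By (c), there are at most two possible initial segments of that length. This proves the bound for odd $i$, and for even $i$ when there is only one such segment.

If $i$ is even and there are two, then the path has at most $i/2-1$ up steps. So none of its first $i/2+1$ steps is down, and there are at most $2p^{i/2-1}\le p^{i/2}$ paths. The last formula is a sum of two geometric series.
\end{proof}

\section{Incidences between points and lattice cosets}
Throughout this section, $S$ is $m$-partial with $m=p^k$, $k\ge1$, and $z\in m^{-1}\Z^3\setminus S$.

\begin{theorem}\label{thm:inc}
If $z\notin S+m\Z^3$, then
\[\frac m{27}\le\#\{s\in S:Q(z-s)\in\Z\}\le2m.\]
\end{theorem}

For $v$ of depth at most $k$, let $s_v$ be the unique point of $S$ in $z+L_v$, and put
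\[h(v)=\ell_v(z-s_v)\ge0.\]
We call $v$ \emph{exposed} if $h(v)=0$, and we call an edge $vw$ a \emph{cut} if $s_v\ne s_w$. At an exposed vertex of depth less than $k$, every down step for $z-s_v$ is a cut. By Lemma \ref{lem:types} there are at least $p-1$ such steps, and at least $p-2\ge1$ of them lead to children.

The following lemma says that exposed vertices are common. It will also be used in Section 5.

\begin{lemma}\label{lem:exposed}
Let $w$ be a child of $u$ such that the step from $u$ to $w$ is down for $z-s_u$. Suppose that $n\ge\max\{1,h(u)\}$ and $\operatorname{depth}(u)+n\le k$. Of the $p^{n-1}$ vertices at distance $n$ from $u$ in the branch through $w$, at least $p^{n-1}/6$ are exposed.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:exposed} and Theorem \ref{thm:inc}}
\begin{proof}[Proof of Lemma \ref{lem:exposed}]
Let $v$ be one of these vertices with $h(v)\ge1$, and put $x=z-s_v$. By (a), we have $\ell_v(z-s_u)=h(u)-n\le0$. Hence $s_v\ne s_u$, and so $\ell_u(x)<0$.

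Let $v_1$ be the first vertex on the path from $u$ to $v$ at which $x$ has level $1$, and let $v_0$ be its parent. Then $\ell_{v_0}(x)=0$. Thus $s_{v_0}=s_v$, and the distance $t$ from $u$ to $v_0$ satisfies $1\le t\le n-1$.

For given $t$ there are $p^{t-1}$ choices of $v_0$. The vertex $v_0$ determines $x$, and it determines $v_1$ because an up step is unique. Lemma \ref{lem:paths} then leaves at most $P_{n-t-1}$ choices of $v$. So the number of vertices that are not exposed is at most
\[\sum_{t=1}^{n-1}p^{t-1}P_{n-t-1}\le p^{n-2}\,\frac{p+2}{p-1}\le\frac56\,p^{n-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
The hypothesis says that $h(o)\le k-1$. We count the cuts between $\Sigma_{k-1}$ and $\Sigma_k$. If $k=1$, then $o$ is exposed and there are at least $p-1\ge m/27$ cuts. If $k\ge2$, apply Lemma \ref{lem:exposed} with $n=k-1$ to $p-1$ down steps from $o$. This gives at least $(p-1)p^{k-2}/6$ exposed vertices in $\Sigma_{k-1}$, and hence at least
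\[\frac{(p-1)(p-2)p^{k-2}}6\ge\frac m{27}\]
cuts.

The endpoints $v\in\Sigma_k$ of these cuts have distinct points $s_v$. Indeed, the path between two of them, $v$ and $v'$, passes through the parent of $v$. If $s_v=s_{v'}$, then (b) would give the same point at that parent, contrary to the definition of a cut. Each $s_v$ satisfies $Q(z-s_v)\in\Z_p\cap\Z[1/p]=\Z$. This proves the lower bound.

Conversely, suppose $Q(z-s)\in\Z$. Then $z-s$ has type I wherever its level is negative. Since $\ell_o(z-s)\ge-k$, at most $k$ up steps from $o$ reach a vertex $v$ with $s=s_v$. There are at most $2m$ vertices of depth at most $k$, which proves the upper bound.
\end{proof}

\section{Extension of partial Steinhaus sets}
We return to Question \ref{q:ext}. If $S$ is $m$-partial, then so is
\begin{equation}\label{eq:lift}
S'=\{s+mu_s:s\in S\}
\end{equation}
for any vectors $u_s\in\Z^3$. Once $m$ is divisible by a high enough odd prime power, almost none of these sets can be extended.

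\begin{theorem}\label{thm:lift}
Let $m=p^km_0$ with $p\nmid m_0$. Assume that $k\ge13$, or that $k\ge3$ and $p>10^5$. Let $S$ be $m$-partial, and choose the $u_s$ in \eqref{eq:lift} independently and uniformly from $\{0,\dots,p-1\}^3$. Then the probability that $S'$ is contained in a $pm$-partial set is at most $p^{-m^3}$.
\end{theorem}

Discarding part of the set does not repair the failure.

\begin{theorem}\label{thm:robust}
Fix $p$, $j\ge1$ and $\varepsilon>0$. Let $S$ be $m$-partial with $m=p^k$, and choose the $u_s$ independently and uniformly from $\{0,\dots,p^j-1\}^3$. If $k$ is large enough, then with probability at least $1-\exp(-\varepsilon^2m^3)$, every $p^jm$-partial set $T$ satisfies
\[|S'\cap T|\le(p^{-3j}+\varepsilon)|S'|.\]
\end{theorem}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:count}, \ref{thm:lift} and \ref{thm:robust}}
\begin{proof}[Proof of Theorem \ref{thm:count}]
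Regard an $m$-partial set $S$ as a subset of $H=m^{-1}\Z^3/m\Z^3$, a group of order $m^6$. Put $t=\lceil162m^2\log m\rceil$. For $s_1,\dots,s_t\in H$, define
\[C(s_1,\dots,s_t)=\{z\in H:\text{for each $i$, either $z=s_i$ or $Q(z-s_i)\notin\Z$}\}.\]
Choose the $s_i$ independently and uniformly from $S$. By \eqref{eq:def}, the resulting set $C$ contains $S$. By Theorem \ref{thm:inc}, a given $z\in H\setminus S$ belongs to $C$ with probability at most
\[\Big(1-\frac1{27m^2}\Big)^t<m^{-6}.\]
Hence $C(s_1,\dots,s_t)=S$ for some tuple. It follows that
\[\log\mathcal N(m)\le6t\log m\le972m^2\log^2m+6\log m\le1000m^2\log^2m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
The inequality $p^{k-2}\ge500(k+1)^2\log p$ holds numerically at $(p,k)=(3,13)$ and at $(10^5,3)$. The ratio of its left side to its right side increases in both variables from these points. So it holds under our assumptions, and Theorem \ref{thm:count} gives
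\[\mathcal N(p^{k+1})\le p^{2p^{3k}}.\]

Suppose first that $m_0=1$. The $p^{3m^3}$ possible sets $S'$ are distinct modulo $pm\Z^3$. If a $pm$-partial set $T$ contains $S'$, then $S'=T\cap m^{-1}\Z^3$, so the class of $T$ determines $S'$. Hence at most $p^{2m^3}$ of the sets $S'$ extend, as required.

In general, $m^{-1}\Z^3$ is the disjoint union of $m_0^3$ cosets $b+p^{-k}\Z^3$. If $S'\subset T$, then each $(S'-b)\cap p^{-k}\Z^3$ lies in the $p^{k+1}$-partial set $(T-b)\cap p^{-k-1}\Z^3$. Since $m_0u_s$ is uniform modulo $p$, the first case shows that each of these pieces extends with probability at most $p^{-p^{3k}}$. The pieces are independent, so we may multiply these bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k_1=3$ if $p>10^5$, and $k_1=13$ otherwise. If a $p^{k_1}$-partial set exists, then Theorem \ref{thm:lift} provides one that does not extend. If none exists, take the largest $k<k_1$ for which there is a $p^k$-partial set. Such a $k$ exists because $\{0\}$ is $1$-partial. There is then no $p^{k+1}$-partial set, so any $p^k$-partial set will do.
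\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Fix the class of $T$. The $m^3$ events $s+mu_s\in T+p^jm\Z^3$ are independent, and each has probability at most $p^{-3j}$. By Hoeffding's inequality \cite{Ho}, the probability that more than $(p^{-3j}+\varepsilon)m^3$ of them occur is at most $\exp(-2\varepsilon^2m^3)$. By Theorem \ref{thm:count}, there are at most $\exp(\varepsilon^2m^3)$ classes when $k$ is large. A union bound finishes the proof.
\end{proof}

\subsection{Sharpness of the condition on the prime}
A sum of three integer squares is divisible by $4$ only if all three integers are even. Hence, for $m=2^k$, every set of coset representatives of $\Z^3$ in $m^{-1}\Z^3$ satisfies \eqref{eq:def}. Thus $\mathcal N(m)=m^{3m^3}$, and every $2^k$-partial set extends to a $2^{k+1}$-partial set. Moreover, for $d\le k$, the set $2^{-k}\Z^3\cap[0,1)^3$ shares a proportion $1-2^{-d}$ of its points with its translate by $(2^{-d},0,0)$. So Theorems \ref{thm:main}--\ref{thm:shift} all fail at the prime $2$.

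\section{Intersections with translates}
We now consider Question \ref{q:shift}. For two $p^k$-partial sets $S$ and $S'$, put
\[X_n=\{s\in S:s\notin S'+p^n\Z^3\}.\]
These sets increase with $n$, and all lie in $S\setminus S'$. The next theorem says that they must keep growing until they are dense.

\begin{theorem}\label{thm:double}
There are $c>0$ and positive integers $r,J$, depending only on $p$, with the following property. If $k\ge r+J$ and $0<|X_k|\le2|X_{k-r}|$, then $|X_k|\ge cp^{3k}$.
\end{theorem}

We deduce Theorem \ref{thm:shift} from this below. It contains the result of Kolountzakis and Wolff quoted in the introduction. Indeed, a measurable Steinhaus set $E\subset\R^3$ has measure $1$. Apply Theorem \ref{thm:shift} to $(E-x)\cap3^{-k}\Z^3$ and integrate over $x\in[0,3^{-k})^3$. This shows that $E\cap(E+a)$ has measure at most $1-c_3$ for every nonzero $a\in\Z[1/3]^3$, which is impossible as $a\to0$ in $\R^3$.

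\subsection{Two Fourier estimates}
Let $X$ be a nonempty subset of a $p^k$-partial set, and let $\psi$ be an additive character of $\Q_p$ with kernel $\Z_p$. Define two positive measures on $\Q_p^3$ by
\[\gamma=\frac1{|X|}\sum_{y,y'\in X}\delta_{y-y'},\qquad d\nu(\xi)=\frac1{|X|}\Big|\sum_{y\in X}\psi(y\cdot\xi)\Big|^2d\xi.\]
Orthogonality of characters gives, for every lattice $M$,
\begin{equation}\label{eq:planch}
\nu(M)=\operatorname{vol}(M)\,\gamma(M^*).
\end{equation}
For $j\ge0$, put
\[\mu_j(v)=\nu(p^jL_v)=p^{-3j}\gamma(p^{-j}L_v).\]
Lemma \ref{lem:tile} gives $\mu_0(v)=1$. Hence $\mu_j(v)\le\min\{1,\,p^{-3j}|X|\}$. Let $A(j,n)$ be the average of $\mu_j$ over $\Sigma_n$.

\begin{lemma}\label{lem:mix}
For $n\ge J\ge1$, we have $A(J,n)\le p^{-3n}|X|+5(2/3)^J$.
\end{lemma}
\begin{proof}
Write $v^-$ for the parent of $v$. For $n\ge1$, the quantity $D(j,n)=A(j,n)-A(j+1,n-1)$ is the average over $v\in\Sigma_n$ of $\nu(E_j(v))$, where
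\[E_j(v)=\{\xi:\ell_v(\xi)\ge j,\ \ell_{v^-}(\xi)\le j\}.\]
We claim that, for $u\ne o$,
\[\sum_{v:\,v^-=u}1_{E_j(v)}\le1_{E_{j-1}(u)}+1_{E_j(u)}.\]
Suppose $\xi\in E_j(v)$ for a child $v$ of $u$. The step from $u$ to $v$ is not down, so by Lemma \ref{lem:types} the step from $u$ to $u^-$ is not up. If $\ell_u(\xi)=j-1$, then $v$ is unique and $\xi\in E_{j-1}(u)$. Otherwise $\ell_u(\xi)=j$, so $\xi\in E_j(u)$, and there are at most two such children. If there are two, then the step to $u^-$ is down, and $\xi\in E_{j-1}(u)$ as well. This proves the claim.

Averaging the claim gives
\[D(j,n)\le\tfrac1p\big(D(j-1,n-1)+D(j,n-1)\big)\qquad(j\ge1,\ n\ge2).\]
Since $D\le1$ and $p\ge3$, induction on $n$ yields $D(j,n)\le2^{-j}+(2/3)^{n-1}$. Therefore
\[A(J,n)=A(n,J)+\sum_{i=0}^{n-J-1}D(J+i,n-i)\le p^{-3n}|X|+2^{1-J}+3(2/3)^J.\qedhere\]
\end{proof}

For a function $G$ on the tree, write $\Delta G(v)=\sum_{w\sim v}(G(w)-G(v))$. Define
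\[R_j(v)=\gamma\big(\{x:\ell_v(x)=-j-1\text{ and $x$ has type II at }v\}\big).\]

\begin{lemma}\label{lem:euler}
For $J>j\ge1$, there is a function $G$ on the tree with $0\le G\le(J+1)p^{3j+1}$ such that
\[R_j(v)\le p-1+p^{3j+2}\mu_J(v)-\Delta G(v)\quad\text{for all }v.\]
\end{lemma}
\begin{proof}
Let $\theta_i(v,x)$ be the indicator of the condition $\ell_v(x)\ge i$, and put
\[\chi_i(v,x)=\theta_i(v,x)\Big(\sum_{w\sim v}\theta_i(w,x)-2\Big).\]
Both $\chi_i$ and $\chi_{i+1}-\Delta\theta_{i+1}$ equal $p-1$ if $\ell_v(x)>i$, and both vanish if $\ell_v(x)<i$. If $\ell_v(x)=i$, then Lemma \ref{lem:types} gives the following values.
\[\begin{array}{c|cccc}
\text{type}&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\\hline
\chi_i&-1&-1&0&-2\\
\chi_{i+1}-\Delta\theta_{i+1}&-1&0&0&0
\end{array}\]
Thus, for every integer $i$,
\begin{equation}\label{eq:mono}
\chi_i\le\chi_{i+1}-\Delta\theta_{i+1}.
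\end{equation}
We estimate
\[F(v)=\int\chi_j(v,\xi)\,d\nu(\xi)=\sum_{w\sim v}\nu\big(p^j(L_v\cap L_w)\big)-2\nu(p^jL_v)\]
in two ways. Iterating \eqref{eq:mono} and using $\chi_J\le(p-1)\theta_J$, we obtain
\begin{equation}\label{eq:upper}
F\le(p-1)\mu_J-\Delta\sum_{i=j+1}^J\mu_i.
\end{equation}
On the other hand, \eqref{eq:planch} gives $p^{3j+1}F(v)=\int\phi\,d\gamma$, where
\[\phi(x)=\#\{w\sim v:x\in p^{-j}(L_v+L_w)\}-2p\,\theta_{-j}(v,x).\]
By \eqref{eq:nb}, we have $\phi(x)=-(p-1)$ if $\ell_v(x)\ge-j$, and $\phi(x)=1$ if $\ell_v(x)=-j-1$ and $x$ has type I or II. Otherwise $\phi(x)=0$. Let $\rho$ be the indicator of the set defining $R_j(v)$. Comparing with the values above and iterating \eqref{eq:mono}, we find
\[\phi=\rho-\chi_{-j}+\Delta\theta_{-j}\ge\rho-\chi_0+\Delta\sum_{i=0}^j\theta_{-i}.\]
The restriction of $\gamma$ to $L_v$ is the unit mass at $0$, so $\int\chi_0\,d\gamma=p-1$. Hence
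\begin{equation}\label{eq:lower}
p^{3j+1}F\ge R_j-(p-1)+\Delta\sum_{i=0}^jp^{3i}\mu_i.
\end{equation}
The lemma follows from \eqref{eq:upper} and \eqref{eq:lower} with
\[G=\sum_{i=0}^jp^{3i}\mu_i+p^{3j+1}\sum_{i=j+1}^J\mu_i.\qedhere\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:double} and \ref{thm:shift}}
\begin{proof}[Proof of Theorem \ref{thm:double}]
Put $j=11$. Choose $J>j$ with $5p^{3j+2}(2/3)^J\le1/3$, and set
\[W=3(p+1)(J+1)p^{3j+1},\qquad r=W+2j.\]
We apply the previous subsection to $X=X_k$, and write $Y=X_{k-r}$. For $s\in Y$, exposed vertices and cuts are defined as in Section 3, for the point $z=s$ and the set $S'$.

\textbf{Step 1: a cut produces another point of $X$.}
Let $e=uw$ be a cut for $s\in Y$. Let $s'$ be the point of $S'$ in $s+L_u$, and let $y=y(s,e)$ be the point of $S$ in $s'+L_w$. Since $s'-s\notin L_w$, we have $y\ne s$.

We also have $y\in X$. Otherwise $y$ would be congruent to a point of $S'$ modulo $p^k\Z^3\subset L_u\cap L_w$. That point lies in $s'+L_w$, so it equals $s'$. Then $y-s\in L_u$, contrary to Lemma \ref{lem:tile}.

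The vector $x_e=y-s$ lies in $L_u+L_w$, and $Q(x_e)\notin\Z_p$. By \eqref{eq:nb}, $Q(x_e)$ has valuation $-1$, and $x_e$ has level $-1$ and type II at both ends of $e$. By (a), its level at a vertex at distance $i\ge1$ from $e$ is $-1-i$. At such a vertex it has type I, and its up step points towards $e$. In particular, $x_e$ determines $e$.

\textbf{Step 2: two cuts produce a pair counted by $R_j$.}
Fix $n$ with $k-r\le n<k-r+W$, and let $s\in Y$. Then $h(o)<k-r$. By Lemma \ref{lem:exposed}, at least $(p-1)p^{n-1}/6\ge|\Sigma_n|/12$ vertices $u\in\Sigma_n$ are exposed for $s$.

At each such $u$, fix two cuts given by down steps: an edge $uw$ leading to a child, and another edge $e$. By Lemma \ref{lem:exposed} again, the branch through $w$ contains at least $p^{2j-2}/6$ exposed vertices at distance $2j-1$ from $u$. At each of them, fix a cut $f$ leading to a child. All vertices involved have depth at most $n+2j\le k$. We have constructed at least
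\[|Y|\,|\Sigma_n|\,p^{2j-2}/72\]
triples $(s,u,f)$.

Given a triple, let $v\in\Sigma_{n+j}$ lie on the path from $u$ to $f$, and put $y=y(s,e)$ and $y'=y(s,f)$. By Step 1,
\[\ell_v(x_e)=-j-1,\qquad\ell_v(x_f)=-j.\]
The up steps of these two vectors at $v$ are different. So their reductions span distinct null lines, and $x_e\cdot x_f$ has valuation $-2j-1$. Consequently $y-y'=x_e-x_f$ has level $-j-1$ at $v$, and $Q(y-y')$ has valuation $-2j-1$. Thus $y-y'$ has type II at $v$, and the pair $(y,y')$ is counted by $|X|R_j(v)$.

Each $(v,y,y')$ comes from at most $p^3$ triples. Indeed, $u$ is the ancestor of $v$ in $\Sigma_n$. The point $s$ lies in $y+p^{-1}L_u$, which leaves at most $p^3$ choices. Then $y'-s$ determines $f$. Since $|\Sigma_{n+j}|=p^j|\Sigma_n|$ and $|Y|\ge|X|/2$, we conclude that
\begin{equation}\label{eq:many}
\frac1{|\Sigma_{n+j}|}\sum_{v\in\Sigma_{n+j}}R_j(v)\ge\frac{p^{j-5}}{144}=\frac{p^6}{144}\ge p.
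\end{equation}

\textbf{Step 3: averaging over depths.}
Let $G$ be as in Lemma \ref{lem:euler}, and let $G_i$ be its average over $\Sigma_i$. For $i\ge1$, the average of $\Delta G$ over $\Sigma_i$ is
\[p(G_{i+1}-G_i)-(G_i-G_{i-1}).\]
The sum over $W$ consecutive values of $i$ telescopes, and its absolute value is at most $(p+1)\sup G\le W/3$. Average Lemma \ref{lem:euler} over the spheres $\Sigma_{n+j}$ and then over the $W$ values of $n$. By \eqref{eq:many} and Lemma \ref{lem:mix},
\[p\le p-1+p^{3j+2}p^{-3(k-r+j)}|X|+\tfrac13+\tfrac13.\]
Hence $|X|\ge\frac13p^{-3r-2}p^{3k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $c,r,J$ be as in Theorem \ref{thm:double}. Choose $d\ge0$ with $p^da\in\Z^3$, and then $n_0\ge\max\{d,J\}$ with $p^da\notin p^{n_0}\Z^3$. Put $k_0=n_0+2p^dr$. Let $k\ge k_0$, and define $X_n$ using the $p^k$-partial sets $S$ and $S'=S+a$.

Let $\sigma(s)$ be the point of $S$ in $s-a+\Z^3$. Then $\sigma^{p^d}$ is the identity. If $s\notin X_{n_0}$, then $\sigma(s)\equiv s-a\pmod{p^{n_0}\Z^3}$. An orbit of $\sigma$ that avoided $X_{n_0}$ would therefore give $p^da\in p^{n_0}\Z^3$. So every orbit meets $X_{n_0}$. Each orbit has at most $p^d$ points and lies in a coset of $p^{-d}\Z^3$. It follows that
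\begin{equation}\label{eq:seed}
|X_{n_0}\cap B|\ge p^{3n-d}
\end{equation}
for every coset $B$ of $p^{-n}\Z^3$ in $p^{-k}\Z^3$, whenever $d\le n\le k$.

The sets $X_n\setminus X_{n-r}$, for $n=n_0+ir$ and $1\le i\le2p^d$, are disjoint. Fix one of these $n$ with $|X_n\setminus X_{n-r}|\le\frac12p^{3k-d}$. At least half of the cosets $B$ of $p^{-n}\Z^3$ contain at most $p^{3n-d}$ points of this set. For these cosets, \eqref{eq:seed} gives
\[0<|X_n\cap B|\le2|X_{n-r}\cap B|.\]
After a common translation, $S\cap B$ and $S'\cap B$ are $p^n$-partial, and $n\ge r+J$. Theorem \ref{thm:double} gives $|X_n\cap B|\ge cp^{3n}$. Summing over these cosets, we obtain
\[|S\setminus(S+a)|\ge|X_n|\ge\tfrac c2|S|.\]
This proves the theorem with $c_p=c/2$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{GM} D. Goldstein and R. D. Mauldin, \emph{On the Steinhaus tiling problem in three dimensions}, arXiv:1304.8047.
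\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.
\bibitem{JM} S. Jackson and R. D. Mauldin, \emph{On a lattice problem of H. Steinhaus}, J. Amer. Math. Soc. \textbf{15} (2002), 817--856.
\bibitem{KlW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.
\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen}, Arch. Math. \textbf{8} (1957), 241--250.
\bibitem{KP} M. N. Kolountzakis and M. Papadimitrakis, \emph{The Steinhaus tiling problem and the range of certain quadratic forms}, Illinois J. Math. \textbf{46} (2002), 947--951.
\bibitem{KW} M. N. Kolountzakis and T. Wolff, \emph{On the Steinhaus tiling problem}, Mathematika \textbf{46} (1999), 253--280.
\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.
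\end{thebibliography}
\end{document}
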